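# A short proof of the globalization and confluence criteria for partial actions of a group with zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrypchenko and Klock studied strong partial actions of a group with zero $G^0$ on a semigroup, assuming that all domains and images are ideals. They determined when such an action is globalizable, and when its associated rewriting system is locally confluent. We give a short, self-contained proof of both criteria. The globalization is constructed explicitly, as the direct product of a Rees quotient and a syntactic quotient. The same construction handles the adjunction of a zero to an arbitrary monoid.

## 1. The theorem and what is new

Ideals and subsemigroups may be empty. For a monoid $N$, we write $N^0$ for $N$ with a new zero adjoined. For a semigroup $X$, we write $X^1$ for $X$ with an identity adjoined.

Let $M$ be a monoid with identity $e$. A *strong partial action* $\alpha$ of $M$ on a semigroup $X$ is a family of homomorphisms $\alpha_m\colon D_m\to X$, defined on subsemigroups $D_m\subseteq X$, such that $\alpha_e=\mathrm{id}_X$ and
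$$\alpha_n(\alpha_m(x))=\alpha_{nm}(x)\qquad(m,n\in M,\ x\in D_m).\tag{1}$$
Throughout, we put $\alpha_m(x)=\bot$ ("undefined") for $x\in X\setminus D_m$. Thus (1) includes the assertion that one side is defined exactly when the other is. It combines axioms (PA2) and (PA3) of [KK].

A *globalization* of $\alpha$ is a semigroup $Y$ on which $M$ acts by endomorphisms, together with a homomorphism $\iota\colon X\to Y$ such that
$$m\cdot\iota(x)=\iota(y)\iff\alpha_m(x)=y\qquad(m\in M,\ x,y\in X).\tag{2}$$
Taking $m=e$ shows that $\iota$ is injective, so we may regard $X$ as a subsemigroup of $Y$.

Let $X_M$ be the quotient of $M\times X$ by the equivalence generated by $(nm,x)\approx(n,\alpha_m(x))$ for $x\in D_m$, as in [MS, H]. Write $[m,x]$ for the class of $(m,x)$. The rewriting system associated with $\alpha$ consists of the steps
$$u\,[m,x][m,y]\,v\ \to\ u\,[m,xy]\,v$$
on the set $X_M^+$ of nonempty words over $X_M$, where $u$ and $v$ may be empty. Two words are *joinable* if they can be rewritten to the same word, each in zero or more steps. The system is *locally confluent* if $w_1$ and $w_2$ are joinable whenever $w_1\leftarrow w\to w_2$.

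**Theorem** (Khrypchenko–Klock [KK]). *Let $G$ be a group, let $M=G^0$, and let $\alpha$ be a strong partial action of $M$ on a semigroup $X$ such that every $D_m$ and every $\operatorname{im}\alpha_m$ is an ideal of $X$. Consider the following conditions.*

**(LC1)** *For all $g\in G$, $y\in D_g$ and $x,z\in X$,*
$$\alpha_{g^{-1}}(\alpha_g(xy)z)=x\,\alpha_{g^{-1}}(\alpha_g(y)z).$$

**(LC2)** *For all $m\in M$, $y\in D_m$ and $x,z\in X^1$ with $xyz\in D_0$,*
$$x\alpha_m(y)z\in D_0\quad\text{and}\quad\alpha_0(xyz)=\alpha_0(x\alpha_m(y)z).$$

**(LC3)** *For all $g,h\in G$, $x\in D_g$, $y\in D_h$ and $z\in X^1$ with $xyz\notin D_0$, there is $k\in G$ such that*
$$xyz\in D_k\quad\text{and}\quad\alpha_k(xyz)=\alpha_g(x)\alpha_h(y)z.$$

*Then:*

**(A)** *$\alpha$ is globalizable if and only if (LC1) and (LC2) hold.*

**(B)** *$(X_M^+,\to)$ is locally confluent if and only if (LC1), (LC2) and (LC3) hold.*

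### Previous work

For partial actions of groups whose domains are ideals, Khrypchenko and Novikov proved that globalizability is equivalent to (LC1) [KN, Theorem 6.1]. Their proof uses confluence of the rewriting system.

For $G^0$, a globalizable action need not have a locally confluent system. The proof of (A) in [KK], the only one I know, first classifies the elements of $X_M$ in eleven statements. It then uses sixteen more to prove local confluence on a sufficiently large set of words. This involves five auxiliary families of words, a rearrangement of reduction chains, and an appeal to the argument of [KN]. The proof of (B) builds on that analysis.

### What is new

The contribution is a simpler proof of the whole theorem, under the same hypotheses. It assumes no result of [KK] or [KN], and uses neither normal forms nor Newman's lemma.

* **The zero** is handled by one direct product, with no words at all (Proposition 1). This replaces the long part of [KK]. It also gives a more general result, in which $G$ is any monoid and the domains need not be ideals.
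* **The group case** is reproved by one induction of a few lines (Proposition 3).
* **Part (B)** is proved independently of (A). The key observation is that (LC2) and (LC3) together say that the orbit relation of $\alpha$ is a congruence (Lemma 4).

The tools are classical. Besides Rees quotients and syntactic congruences, we use the partial product introduced in [KN] and van der Waerden's device of letting generators act on words [W]. A one-sided reduction similar to the one in Proposition 3 appears in [PDT], which also relates confluence to associativity for partial monoids.

## 2. Adjoining a zero

Let $N$ be any monoid and let $\alpha$ be a strong partial action of $M=N^0$ on $X$. Put $I=\operatorname{im}\alpha_0$. Since $m0=0=0m$, equation (1) gives, for every $m\in M$,
$$\alpha_m(i)=i\quad(i\in I),\qquad\qquad\alpha_0(\alpha_m(x))=\alpha_0(x)\quad(x\in D_m).\tag{3}$$

**Proposition 1.** *Suppose that $I$ is an ideal of $X$. Then $\alpha$ is globalizable if and only if its restriction to $N$ is globalizable and*
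$$\alpha_0(xyz)=\alpha_0(x\alpha_m(y)z)\qquad(m\in M,\ y\in D_m,\ x,z\in X^1),\tag{Z}$$
*where both sides may be $\bot$.*

*Proof.* A globalization $Y\supseteq X$ of $\alpha$ also globalizes the restriction. In $Y$, the endomorphism given by $0$ identifies $y$ with $m\cdot y=\alpha_m(y)$, and hence $xyz$ with $x\alpha_m(y)z$. By (2), this gives (Z).

Conversely, assume (Z), and let $Y\supseteq X$ globalize the restriction to $N$. We may assume that $Y$ is generated by the elements $n\cdot x$ with $n\in N$ and $x\in X$. By (3), $N$ fixes $I$ pointwise. So for $i\in I$ we have
$$i\,(n\cdot x)=n\cdot(ix)=ix\in I,$$
and likewise $(n\cdot x)\,i\in I$. Thus $I$ is an $N$-invariant ideal of $Y$.

Let $\overline Y=(Y\setminus I)\sqcup\{o\}$ be the Rees quotient, and let $y\mapsto\bar y$ be the homomorphism that collapses $I$ to the zero $o$. (If $I$ is empty, this just adjoins a zero.) The monoid $N$ acts on $\overline Y$, fixing $o$. Extend this to an action of $M$ by letting $0$ send everything to $o$.

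Let $\theta$ be the syntactic congruence of $\alpha_0$ on $X$:
$$y\mathrel\theta y'\iff\alpha_0(xyz)=\alpha_0(xy'z)\ \text{ for all }x,z\in X^1.$$
Condition (Z) says that $y\mathrel\theta\alpha_m(y)$ whenever $y\in D_m$. We claim that
$$\overline Y\times X/\theta,\qquad m\cdot(u,q)=(m\cdot u,\,q),\qquad\iota(x)=(\bar x,\,x/\theta)$$
is a globalization of $\alpha$. The action is by endomorphisms and $\iota$ is a homomorphism, so it remains to check (2), which reads
$$m\cdot\bar x=\bar y\ \text{ and }\ x\mathrel\theta y\quad\iff\quad\alpha_m(x)=y.$$

Suppose that $\alpha_m(x)=y$. Then $x\mathrel\theta y$ by (Z). Also $m\cdot\bar x=\bar y$, because $m\cdot x=y$ in $Y$ if $m\in N$, and $y\in I$ if $m=0$.

Suppose now that $m\cdot\bar x=\bar y$ and $x\mathrel\theta y$.

* If $y\notin I$, then $m\in N$ and $m\cdot x=y$ in $Y$. Hence $\alpha_m(x)=y$.
* If $y\in I$, then $x\mathrel\theta y$ gives $\alpha_0(x)=\alpha_0(y)=y$, which settles the case $m=0$. For $m\in N$, the element $i=m\cdot x$ lies in $I\subseteq X$. So (2) for $Y$ and (3) give $\alpha_m(x)=i=\alpha_0(i)=\alpha_0(x)=y$. ∎

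## 3. The group case and the proof of (A)

From now on, $M=G^0$ and $\alpha$ is as in the Theorem. For $m\in M$ and $g\in G$ we have
$$[m,x]=[g,y]\iff\alpha_{g^{-1}m}(x)=y.\tag{4}$$
Indeed, by (1) the value $\alpha_{g^{-1}m}(x)\in X\cup\{\bot\}$ depends only on $g$ and the class $[m,x]$, which gives "$\Rightarrow$". The converse is a defining relation of $X_M$. Since $\alpha_{g^{-1}m}$ is a homomorphism, (4) yields
$$[m,x]=[g,x'],\quad[m,y]=[g,y']\quad\Longrightarrow\quad[m,xy]=[g,x'y'].\tag{5}$$

Hence the set $P=\{[g,x]:g\in G,\ x\in X\}$ has a well-defined partial product
$$[g,x]*[g,y]=[g,xy].$$
Here $a*b$ is defined exactly when $a$ and $b$ have representatives with the same first coordinate $g\in G$. Call a triple $(a,b,c)$ *composable* if $a*b$ and $b*c$ are defined.

**Lemma 2.** *For every composable triple in $P$, both $(a*b)*c$ and $a*(b*c)$ are defined. They are equal for all such triples if and only if (LC1) holds.*

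*Proof.* By (4), the composable triples are exactly
$$a=[g,x],\qquad b=[g,y]=[h,\alpha_k(y)],\qquad c=[h,z],$$
where $g,h\in G$, $k=h^{-1}g$, $y\in D_k$ and $x,z\in X$. By (1), $\alpha_k$ maps the ideal $D_k$ into the ideal $D_{k^{-1}}$. So all the following expressions are defined, and (4) gives
$$\begin{aligned}
(a*b)*c&=[h,\alpha_k(xy)]*[h,z]=[g,\ \alpha_{k^{-1}}(\alpha_k(xy)z)],\\
a*(b*c)&=[g,x]*[h,\alpha_k(y)z]=[g,\ x\,\alpha_{k^{-1}}(\alpha_k(y)z)].
\end{aligned}$$
The map $t\mapsto[g,t]$ is injective by (4), and the lemma follows. ∎

**Proposition 3** (the criterion of [KN]). *The restriction of $\alpha$ to $G$ is globalizable if and only if (LC1) holds.*

*Proof.* In a globalization, both sides of (LC1) equal $xy\,(g^{-1}\cdot z)$.

Conversely, assume (LC1). Let $W$ be the set of all words over $P$, including the empty word. For $a\in P$, define $\lambda_a\colon W\to W$ by recursion on length:
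$$\lambda_a(w)=\begin{cases}\lambda_{a*c}(v)&\text{if }w=cv\text{ with }c\in P\text{ and }a*c\text{ defined},\\ aw&\text{otherwise.}\end{cases}$$
The map $a\mapsto\lambda_a$ is injective, because $\lambda_a$ sends the empty word to $a$.

We show that $\lambda_a\lambda_b(w)=\lambda_{a*b}(w)$ whenever $a*b$ is defined, by induction on the length of $w$. If $w=cv$ with $b*c$ defined, then Lemma 2 and the induction hypothesis give
$$\lambda_a\lambda_b(w)=\lambda_a\lambda_{b*c}(v)=\lambda_{a*(b*c)}(v)=\lambda_{(a*b)*c}(v)=\lambda_{a*b}(w).$$
Otherwise, and in particular if $w$ is empty, $\lambda_a\lambda_b(w)=\lambda_a(bw)=\lambda_{a*b}(w)$ by definition.

The group $G$ acts by automorphisms of $(P,*)$ via $g\cdot[h,x]=[gh,x]$. It therefore acts on $W$ letter by letter, and by conjugation on the semigroup $Y$ of all maps $W\to W$. Since $\lambda$ is defined in terms of $*$ alone, $g\cdot\lambda_a=\lambda_{g\cdot a}$. Thus $\iota(x)=\lambda_{[e,x]}$ defines a homomorphism $X\to Y$, and by (4),
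$$g\cdot\iota(x)=\iota(y)\iff[g,x]=[e,y]\iff\alpha_g(x)=y.\qquad∎$$

**Proof of (A).** By Propositions 1 and 3, it suffices to show that (Z) is equivalent to (LC2). Condition (LC2) is the case $xyz\in D_0$ of (Z), so (Z) implies it.

Conversely, assume (LC2). If $m=0$, then $xyz\in D_0$ because $D_0$ is an ideal, so (Z) holds. Let $m\in G$. If the left side of (Z) is defined, apply (LC2). If the right side is defined, apply (LC2) to $m^{-1}$ and $\alpha_m(y)$. Otherwise both sides are $\bot$. ∎

## 4. The proof of (B)

Let $\sim$ be the *orbit relation*, that is, the equivalence on $X$ generated by $x\sim\alpha_m(x)$ for $m\in M$ and $x\in D_m$. Then
$$x\sim y\iff[0,x]=[0,y].\tag{6}$$
For "$\Rightarrow$", note that $[0,x]=[0m,x]=[0,\alpha_m(x)]$. For "$\Leftarrow$", note that the defining relations of $X_M$ preserve the $\sim$-class of the second coordinate.

By (3), $\alpha_0$ is constant on each $\sim$-class, possibly with value $\bot$. A class with value $\bot$ is connected using only the maps $\alpha_g$ with $g\in G$, and by (1) such steps can be inverted and composed. Therefore
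$$x\sim y\iff\begin{cases}\alpha_0(x)=\alpha_0(y)&\text{if }x\in D_0,\\ \alpha_k(x)=y\text{ for some }k\in G&\text{if }x\notin D_0.\end{cases}\tag{7}$$

**Lemma 4.** *The relation $\sim$ is a congruence if and only if (LC2) and (LC3) hold.*

*Proof.* By (7), condition (LC2) says that $xyz\sim x\alpha_m(y)z$ when $xyz\in D_0$. Likewise, (LC3) says that $xyz\sim\alpha_g(x)\alpha_h(y)z$ when $xyz\notin D_0$. Both hold if $\sim$ is a congruence.

For the converse, it suffices to check the generating pairs. That is, we need $xy\sim\alpha_m(x)\alpha_n(y)$ whenever $x\in D_m$, $y\in D_n$, and one of $m,n$ is $e$. If $xy\in D_0$, this is a case of (LC2). Otherwise $m,n\in G$, because $D_0$ is an ideal, and it is (LC3) with $z=1$. ∎

**Proof of (B).** By Lemma 4, we must show that the system is locally confluent if and only if $\sim$ is a congruence and (LC1) holds.

Two one-letter words are joinable only if they are equal. So local confluence at words of length two means exactly that
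$$[m,x]*[m,y]=[m,xy]\qquad(m\in M)$$
is a well-defined partial product on all of $X_M$. By (5), two ways of computing a product agree if either uses some $m\in G$. By (6), the ways that use $m=0$ always agree if and only if $\sim$ is a congruence. This condition is therefore necessary, and we assume it from now on.

Two rewriting steps at the same position now coincide, and steps at disjoint positions commute. So the system is locally confluent if and only if, for every composable triple in $X_M$,
$$a=[m,x],\qquad b=[m,y]=[n,y'],\qquad c=[n,z],$$
the two-letter words $(a*b)\,c$ and $a\,(b*c)$ are joinable. In each case below, both $(a*b)*c$ and $a*(b*c)$ are defined. The two words are then joinable exactly when these two letters are equal.

* If $m=n=0$, both letters equal $[0,xyz]$.
* Suppose that exactly one of $m,n$ is $0$. By (3) and (4), we have $[m,j]=[e,j]=[n,j]$ for every $j\in I$, and $b=[m,i]=[n,i]$ for some $i\in I$. Since $xi$, $iz$ and $xiz$ lie in $I$,
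$$(a*b)*c=[n,xi]*[n,z]=[e,xiz]=[m,x]*[m,iz]=a*(b*c).$$
* If $m,n\in G$, Lemma 2 shows that both letters are defined, and that they are equal for all such triples if and only if (LC1) holds. ∎

## 5. Two remarks

**The difference between (A) and (B).** Assume (LC1). Condition (Z) says that $\sim$ is contained in $\theta$, the largest congruence on whose classes $\alpha_0$ is constant. So $\alpha$ is globalizable exactly when $\alpha_0$ is constant on the classes of the congruence *generated by* $\sim$. Local confluence requires that $\sim$ already *be* a congruence.

**The universal globalization.** In [KK], the globalization obtained is the quotient $U$ of $X_M^+$ by the congruence generated by $\to$, with action $n\cdot[m,x]=[nm,x]$ and the map $x\mapsto[e,x]$. This form of the result follows at once. For any globalization $(Y,\iota)$, the assignment $[m,x]\mapsto m\cdot\iota(x)$ defines the unique equivariant homomorphism $U\to Y$ compatible with the maps from $X$. The implication "$\Rightarrow$" of (2) therefore passes from $Y$ to $U$, while "$\Leftarrow$" holds in $U$ by construction. So $U$ is a universal globalization whenever (LC1) and (LC2) hold.
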